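\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sym}{\mathrm{sym}^{2}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Averages of central derivatives over class groups\\ of CM fields, without subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen's theorem on Mordell--Weil growth over Hilbert class fields of CM fields rests on a lower bound for an average of central derivatives of Rankin--Selberg L-functions. We prove this bound using Poisson summation, the Chinese remainder theorem and Hecke's prime number theorem. No spectral theory, forms of half-integral weight or subconvex estimates are needed.
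\end{abstract}

\section{Introduction and statement of results}

Let $A$ be a modular abelian variety of $\mathrm{GL}_2$-type over a totally real field $F$, and let $K/F$ be a CM extension over which the associated form has root number $-1$. The rank of $A$ over the Hilbert class field of $K$ should then be large. The known polynomial lower bounds come from averaging central derivatives over the characters of the class group. This average has been approached in two ways.
\begin{itemize}
\item Over $\mathbf{Q}$ and in weight two, Templier ([Te2] and [Te1, \S2]) uses the Gross--Zagier formula and estimates the height of a Heegner point.
\item Templier [Te1] also reduces the problem to sums of Hecke eigenvalues along quadratic polynomials, which he treats by the circle method. Hansen [Ha] treats them over totally real fields by a spectral expansion, as do Templier and Tsimerman [TT] over $\mathbf{Q}$; see [VO] for related work. These proofs all need a power saving for Fourier coefficients of half-integral weight. In [Ha] it comes from the formula of Baruch--Mao [BM] and the subconvex bound of Blomer--Harcos [BH], and a second subconvex bound is used for the main term.
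\end{itemize}
Here we prove the main theorem of [Ha] without any of these inputs.

Let $F$ be totally real of degree $d$ and class number one, with ring of integers $\OO$. Fix a holomorphic Hilbert newform $f$ of even weights $k_1,\dots,k_d$, conductor $\fn$ and trivial central character, with unitarily normalized Hecke eigenvalues $\lambda(\fa)$. Define $L(s,\sym f)$ by
\begin{equation}\label{sym}
\zeta_F(s)L(s,\sym f)=\zeta_F(2s)\sum_{\fa}\lambda(\fa)^2\,\N\fa^{-s}.
\end{equation}
Let $K/F$ be a CM extension with quadratic character $\eta$ and relative discriminant $\fd$, and put $D=\N\fd$. As in [Ha, \S2], where $\fd$ is written $(\alpha)$, we take $\fd$ prime to $\fn$; the last remark of the paper relaxes this. Each $\chi$ in the dual $\mathscr{C}$ of the class group of $K$ gives a theta series $\theta_\chi$, and $L(s,f\otimes\theta_\chi)$ has root number $\varepsilon(f)\varepsilon(f\otimes\eta)$.

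\begin{theorem}[{[Ha, Theorem 1.1]}]\label{main}
There is a constant $c_F>0$, depending only on $F$, such that if $\varepsilon(f)\varepsilon(f\otimes\eta)=-1$ and $D$ is large enough in terms of $f$, then
\[
S:=\frac1{|\mathscr{C}|}\sum_{\chi\in\mathscr{C}}L'(\tfrac12,f\otimes\theta_\chi)\ \ge\ c_F\,L(1,\sym f)\,L(1,\eta)\log D .
\]
\end{theorem}

We obtain an asymptotic formula for $S$ in Theorem \ref{asymp}, and we need not exclude CM forms. The Euler factors of $L(s,\sym f)$ at $\fn$ are not specified in [Ha]; our choice \eqref{sym} matters only for the independence of $c_F$ from $f$. We do not recover Hansen's power-saving error term, which Theorem \ref{main} does not require. Nonvanishing and rank growth follow as in [Ha, Corollaries 1.2 and 1.3], and that deduction does use subconvexity.

The idea is to measure everything against
\[
R=\sum_{\N\fa\le\sqrt D}\frac{r(\fa)}{\N\fa},
\]
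where $r(\fa)$ is the number of ideals of $K$ of relative norm $\fa$. The main term is asymptotic to a multiple of $R$, so an error $o(R)$ suffices. Poisson summation turns the error into averages of Sali\'e sums over moduli $c$ of norm about $\sqrt D$. If $K=F(\sqrt{-\alpha})$, these are essentially exponential sums over the roots of $x^2\equiv-\alpha\Delta\pmod c$, where $\Delta$ is a dual variable that we may regard as fixed.

We split $c$ according to the behaviour of its primes in $K$. On the split and ramified part, the number of roots is at most $r$, and $R$ pays for this. At an inert prime there are roots only when $\Delta$ is a nonresidue, \emph{a condition that does not involve $K$}. So on the inert part the number of roots is bounded on average, uniformly in $K$, and any saving at all is enough. We get one because the root mean square of $2\cos\theta$ is $\sqrt2<2$.

This last device is Hooley's [Ho], and Kowalski and Soundararajan [KS1, KS2] have shown how little it depends on the local data. The reduction to quadratic polynomials follows [Te1] and [Ha]. The passage to Sali\'e-type sums is a soft version of steps taken by Blomer [Bl] and Templier [Te1]. What we add is the splitting of the modulus and the comparison with $R$, which make Hooley's small saving sufficient. In particular we use no lower bound for $L(1,\eta)$, whether from Siegel's theorem or from the zero-free half-planes recently announced in [Li].

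Section 2 contains a formula for $\lambda(n)$ and two mean value lemmas. Section 3 deduces Theorem \ref{main} from Proposition \ref{key}, which is proved in section 4.

\section{Background and lemmas}

We embed $F$ in $F_\infty=\mathbf{R}^d$, operate coordinatewise, and put $\N x=\prod|x_j|$. A function of ideals is also regarded as a function of their generators. For a number field $E$, let $d_E$ be its absolute discriminant and $\kappa_E$ the residue of $\zeta_E$ at $1$. A superscript on an L-function removes the corresponding Euler factors. Throughout, $D$ is large and $X=\sqrt D$.

Fix a generator $\delta$ of the different and put $\psi(x)=e^{2\pi i\,\mathrm{tr}(x/\delta)}$. The lattice $\OO$ is self-dual for $\psi(xy)$, and we give it covolume one. For $y\in F_\infty^\times$ put $\langle y\rangle=\max_j\max(|y_j|,|y_j|^{-1})$. A smooth function of $(x,y)\in F_\infty^k\times F_\infty^\times$ is \emph{Schwartz} if it and all its derivatives decay faster than any power of $|x|+\langle y\rangle$.

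\subsection{Hilbert modular forms}

We use the following facts from Rankin--Selberg theory [Ja, Sh]. We have
\begin{equation}\label{RS}
L(s,f\otimes\theta_\chi)=L^{(\fn)}(2s,\eta)\sum_{\mathfrak A\subset\OO_K}\chi(\mathfrak A)\lambda(\mathfrak A\overline{\mathfrak A})\,\N\mathfrak A^{-s}.
\end{equation}
When the root number is $-1$, the function $D^sG(s)L(\frac12+s,f\otimes\theta_\chi)$ is entire, bounded in vertical strips and odd, where
\[
G(s)=(d_F^2\,\N\fn)^s(2\pi)^{-2ds}\prod_{j}\frac{\Gamma(s+k_j/2)^2}{\Gamma(k_j/2)^2}.
\]
Both $L(s,\sym f)$ and $1/\zeta_F(s)$ are holomorphic and of polynomial growth in $\re s\ge1$, and $L(1,\sym f)>0$.

Let $\Gamma_0\subset\mathrm{SL}_2(\OO)$ consist of the matrices with lower left entry in $\fn$. After conjugation by $\mathrm{diag}(\delta,1)$ and scaling, the principal component of $f$ lifts to a function $\tilde f$ on $\Gamma_0\backslash\mathrm{SL}_2(F_\infty)$ such that, for totally positive $n\in\OO$,
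\begin{equation}\label{coef}
\int_{F_\infty/\OO}\tilde f(M_{x,n})\psi(-nx)\,dx=\frac{\lambda(n)}{\sqrt{\N n}},\qquad M_{x,n}=\mat1x01\mat{1/\sqrt n}00{\sqrt n}.
\end{equation}
Finitely many Siegel sets cover the quotient. On them $\tilde f(M)$ and its left-invariant derivatives decay exponentially in the matrix norm $\|M\|$.

\begin{lemma}\label{kloost}
There is a Schwartz function $\Phi$ on $F_\infty\times F_\infty^\times$ such that, for all totally positive $n\in\OO$,
\[
\lambda(n)\sqrt{\N n}=\sum_{0\ne c\in\fn}\ \sum_{\substack{a\in\OO\\(a,c)=1}}\psi\Big(\frac{n\bar a}c\Big)\,\Phi\Big(\frac ac,\frac c{\sqrt n}\Big),\qquad a\bar a\equiv1\pmod c .
\]
\end{lemma}

\begin{proof}
We write $\tilde f$ as a Poincar\'e series by a partition of unity. On the big Bruhat cell use the coordinates $[x,y,x']=\mat1x01\mat0{-1/y}y0\mat1{x'}01$, and put
\[
h=\exp(-\log^2\ell),\qquad\ell=\mathrm{tr}(x^2+x'^2+y^2+y^{-2}).
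\]
This is a positive Schwartz function. The coordinate vector fields and the left-invariant ones are combinations of each other with coefficients polynomial in $x,x',y^{\pm1}$. So $h$ extends smoothly by zero to $\mathrm{SL}_2(F_\infty)$, and its left-invariant derivatives decay rapidly in $\|M\|$. Those of $\Theta(M)=\sum_{\gamma\in\Gamma_0}h(\gamma M)$ therefore grow at most polynomially.

Consider the matrices $\gamma_i=\mat10{i\N\fn}1$ for $0\le i\le d$. At each real place, at most one $\gamma_iM$ has lower left entry smaller in size than $1/(10d\,\N\fn\,\|M\|)$, since otherwise the first column of $M$ would be too short for $\det M=1$. Hence some $i$ has $\ell(\gamma_iM)\ll\|M\|^4$, and $1/\Theta(M)\le\exp O(\log^2(2\|M\|))$. It follows that $\tilde f/\Theta$ and its left-invariant derivatives are bounded on the Siegel sets, hence everywhere. Thus $\phi=h\tilde f/\Theta$ is Schwartz, and $\tilde f(M)=\sum_\gamma\phi(\gamma M)$.

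Insert this in \eqref{coef} and unfold. The cosets in $\Gamma_0/\mat1{\OO}01$ correspond to first columns $(a,c)$. Those with $c=0$ contribute nothing, and otherwise
\[
\mat a*c{\bar a}M_{x,n}=[\,a/c,\ c/\sqrt n,\ n(x+\bar a/c)\,].
\]
The lemma follows with $\Phi(x,y)=\int_{F_\infty}\phi([x,y,x'])\psi(-x')\,dx'$.
\end{proof}

\subsection{Mean values}

Implied constants in this subsection depend only on $F$. Let $E/F$ be a quadratic extension with character $\omega$. We recall two classical inequalities.

Let $\sigma(\fb)\ge0$ be the coefficients of $\zeta_F(s)L(s,\omega)^{\pm1}$. Logarithmic differentiation gives $\sigma(\fb)\log\N\fb\le2(\sigma*\Lambda)(\fb)$. Chebyshev's bound $\sum_{\N\fa\le x}\Lambda(\fa)\ll x$ and the inequality $\log x\le\log\N\fb+x/\N\fb$ then give, as in [HT, Theorem 01],
\begin{equation}\label{cheb}
\sum_{\N\fb\le x}\sigma(\fb)\ll\frac x{\log x}\sum_{\N\fb\le x}\frac{\sigma(\fb)}{\N\fb}\qquad(x\ge2).
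\end{equation}
Next, for real $s$, Hecke's formula [La, Ch.~XIII] writes the completed zeta function of $E$ as its residue at $1$ divided by $s(s-1)$, plus a positive integral. Hence
\begin{equation}\label{hecke}
\zeta_E(1+\epsilon)\gg\kappa_E\,d_E^{-\epsilon/2}/\epsilon\qquad(0<\epsilon\le1).
\end{equation}

Call a function $U$ on $(0,\infty)$ \emph{admissible of size $C$} if $|U(y)|\le C\min(1,y)$ and $U(y)\to0$ as $y\to\infty$.

\begin{lemma}\label{Rlemma}
We have $R\gg L(1,\eta)\log D$. If $U$ is admissible of size $C$, then
\[
\sum_\fa\frac{r(\fa)}{\N\fa}\,\Big|U\Big(\frac X{\N\fa}\Big)\Big|\ll CR,
\]
and for fixed $U$ this sum is $o(R)$ as $D\to\infty$.
\end{lemma}

\begin{proof}
Put $R(x)=\sum_{\N\fa\le x}r(\fa)/\N\fa$, so that $R=R(X)$. By \eqref{cheb} we have $R(2x)-R(x)\ll R(2x)/\log x$. So there is $\epsilon\asymp1/\log D$ with $R(2x)\le2^\epsilon R(x)$ for all $x\ge\sqrt X$. Consequently $R(yX)\sim R$ for fixed $y>0$, and $R(yX)\le(2y)^\epsilon R$ for all $y\ge1$. For $t>\epsilon$ we get
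\[
\sum_\fa\frac{r(\fa)}{\N\fa}\min\Big(1,\frac X{\N\fa}\Big)^t=\int_1^\infty R(yX)\,\frac{t\,dy}{y^{1+t}}\le\frac{2^\epsilon t}{t-\epsilon}\,R .
\]
Taking $t=2\epsilon$ gives $\zeta_K(1+2\epsilon)\ll R$. The first claim follows from \eqref{hecke}, since $d_K=d_F^2D$ and $\kappa_K=\kappa_FL(1,\eta)$.

Taking $t=1$ gives the bound $O(CR)$, and shows that the terms with $\N\fa>X$ contribute $o(R)$. So do those with $X/y<\N\fa\le X$, for any fixed $y>1$. The rest contribute at most $R\sup_{y'\ge y}|U(y')|$, and we let $y\to\infty$.
\end{proof}

The next lemma is the usual Tauberian form of Hecke's prime number theorem. For a continuous function $g$ on $F_\infty^\times$ put $\|g\|=\sup\langle y\rangle^{2d+1}|g(y)|$. For an ideal $\fm$, the unit theorem gives
\[
\big(F_\infty^\times\times(\OO/\fm)^\times\big)/\OO^\times=\mathbf{R}_{>0}\times\mathcal{G},
\]
where $\mathbf{R}_{>0}$ is embedded diagonally and the norm-one subgroup $\mathcal G$ is compact. The characters $\nu$ of $\mathcal G$ are Hecke characters modulo $\fm$. Each $L(s,\nu)$ is holomorphic and nonzero in $\re s\ge1$, except for the pole at $s=1$ when $\nu=1$ [La, Ch.~XV].

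\begin{lemma}\label{pnt}
Let $\sigma$ be a real function of ideals, bounded below, with $\sum_{\N\fb\le x}|\sigma(\fb)|\le Cx$ for all $x$. Let $\|g\|<\infty$ and $Y\in F_\infty^\times$.

\textup{(a)} We have $\N Y^{-1}\sum_{0\ne b\in\OO}|\sigma(b)g(b/Y)|\ll C\|g\|\min(1,\N Y)$.

\textup{(b)} Suppose $\sigma$ is supported on ideals prime to $\fm$. Suppose each series $\sum\sigma(\fb)\nu(\fb)\N\fb^{-s}$ is holomorphic in $\re s\ge1$, except for at most a simple pole at $s=1$, of residue $\kappa$, when $\nu=1$. Then for any function $Q$ on $(\OO/\fm)^\times$, with mean value $Q_0$,
\[
\frac1{\N Y}\sum_{b\ne0}\sigma(b)Q(b)g(b/Y)\longrightarrow\frac{\kappa}{\kappa_F}\,Q_0\int g\qquad(\N Y\to\infty).
\]
\end{lemma}

\begin{proof}
The logarithms of the units form a lattice, so $\sum_{u\in\OO^\times}\langle uy\rangle^{-1}\ll1$. Hence $\sum_u|g(uy)|\ll\|g\|\min(\N y,\N y^{-1})^2$, and (a) follows by partial summation.

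In (b), summing $gQ$ over the units gives a continuous function on $\mathbf{R}_{>0}\times\mathcal G$ with the same decay. By truncation and uniform approximation we may replace it by a character $\nu$ times the indicator function of $t_1<\N y\le t_2$. The sum is then
\[
\frac{\bar\nu(Y,1)}{\N Y}\sum_{t_1\N Y<\N\fb\le t_2\N Y}\sigma(\fb)\nu(\fb).
\]
By the Wiener--Ikehara theorem [La, Ch.~XV, \S3], with $\sigma$ plus a constant as majorant, this tends to $\kappa(t_2-t_1)$ if $\nu=1$ and to $0$ otherwise. So the limit is a constant multiple of $\kappa Q_0\int g$. To identify the constant, take $Q=1$ and let $\sigma$ be the indicator function of the ideals prime to $\fm$; for scalar $Y$ this gives a Riemann sum.
\end{proof}

\section{Reduction to quadratic sums}

From here on implied constants may depend on $f$. Shifting the contour to $\re s=-2$ and using oddness gives
\[
L'(\tfrac12,f\otimes\theta_\chi)=\frac1{\pi i}\int_{(2)}L(\tfrac12+s,f\otimes\theta_\chi)\,G(s)D^s\,\frac{ds}{s^2}.
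\]
Averaging \eqref{RS} over $\chi$ leaves only the principal ideals. Since $F$ has class number one, $\OO_K=\OO+\OO\xi$ for some $\xi$. For $0\ne\beta\in\OO$, write the relative norm of $t+\beta\xi$ as
\[
P(t)=(t+\tau)^2+\Omega^2,\qquad 2\tau\in\OO,\quad\Omega\in\mathbf{R}_{>0}^d .
\]
Then $K=F(\sqrt{-\Omega^2})$, the element $4\Omega^2$ generates $\beta^2\fd$, and $\N\Omega=2^{-d}\N\beta\,X$. In particular $\OO_K^\times=\OO^\times$ once $D>4^d$. So the principal ideals correspond to pairs $(t,\beta)\neq(0,0)$ modulo $\OO^\times$. Write $S=S_{\mathrm{main}}+S_0$, where $S_{\mathrm{main}}$ collects the terms with $\beta=0$.

The Hecke relations give $\sum\lambda(\fa)^2\N\fa^{-s}=\zeta_F^{(\fn)}(s)\sum\lambda(\fa^2)\N\fa^{-s}$. Hence $L^{(\fn)}(s,\eta)\sum\lambda(\fa^2)\N\fa^{-s}=\zeta_K(s)Z(s)$, where
\[
Z(s)=\frac{L(s,\sym f)}{\zeta_F(s)\zeta_F(2s)}\prod_{\fp\mid\fn}\frac{1-\eta(\fp)\N\fp^{-s}}{1-\N\fp^{-s}}.
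\]
Only finitely many functions $Z$ occur as $K$ varies, and $Z(1)=0$. Expanding $\zeta_K$ gives
\[
S_{\mathrm{main}}=\sum_\fa\frac{r(\fa)}{\N\fa}\,U_0\Big(\frac X{\N\fa}\Big),\qquad U_0(y)=\frac1{\pi i}\int_{(2)}Z(2s+1)G(s)y^{2s}\,\frac{ds}{s^2}.
\]
Clearly $U_0(y)\ll y^4$. Also $U_0(y)\to4Z'(1)$ as $y\to\infty$: subtract $2Z'(1)e^{s^2}y^{2s}/s$ from the integrand, move the remainder to $\re s=0$, and apply the Riemann--Lebesgue lemma. Thus $U_0-4Z'(1)\mathbf 1_{[1,\infty)}$ is admissible, and Lemma \ref{Rlemma} gives
\[
S_{\mathrm{main}}=4Z'(1)R+o(R).
\]

The remaining terms are controlled by the following proposition.

\begin{proposition}\label{key}
For $0\ne\beta\in\OO$ and a Schwartz function $W$ on $F_\infty$, put
\[
\Sigma(\beta,W)=\sum_{t\in\OO}\frac{\lambda(P(t))}{\sqrt{\N P(t)}}\,W\Big(\frac{t+\tau}\Omega\Big).
\]
Then $|\Sigma(\beta,W)|\le\N\beta^2\,\mathcal S(W)\,R$, where $\mathcal S$ is a continuous seminorm depending only on $f$. For fixed $\beta$ and $W$ we have $\Sigma(\beta,W)=o(R)$ as $D\to\infty$.
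\end{proposition}

Indeed, put $V(y)=\frac1{\pi i}\int_{(2)}G(s)y^{-s}s^{-2}\,ds$ and $W_j(u)=V\big(4^{-d}j^2\,\N(1+u^2)\big)$. Then
\[
S_0=\sum_{(\fb,\fn)=1}\frac{\eta(\fb)}{\N\fb}\sum_{\beta\in(\OO\smallsetminus0)/\OO^\times}\Sigma\big(\beta,W_{\N(\beta\fb)}\big).
\]
Since $V$ and its derivatives decay rapidly at infinity, $\mathcal S(W_j)\ll j^{-4}$. Dominated convergence gives $S_0=o(R)$, and we arrive at the following formula.

\begin{theorem}\label{asymp}
As $D\to\infty$ through the fields of Theorem \ref{main},
\[
S\sim\frac{4L(1,\sym f)}{\kappa_F\,\zeta_F(2)}\ \prod_{\fp\mid\fn}\frac{\N\fp-\eta(\fp)}{\N\fp-1}\cdot R .
\]
\end{theorem}

The product is at least $1$, and $R\gg_FL(1,\eta)\log D$ by Lemma \ref{Rlemma}. This proves Theorem \ref{main}. If one prefers to define $L(s,\sym f)$ as $\zeta_F(2s)\sum\lambda(\fa^2)\N\fa^{-s}$, the same formula gives the bound with $L^{(\fn)}(1,\eta)$ in place of $L(1,\eta)$, in agreement with the main term of [Ha, Theorem 3.2].

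\section{Hecke eigenvalues along quadratic polynomials}

It remains to prove Proposition \ref{key}. Inserting Lemma \ref{kloost} gives
\[
\Sigma(\beta,W)=\frac1{\N\Omega^2}\sum_{0\ne c\in\fn}\ \sum_{\substack{a,t\in\OO\\(a,c)=1}}\psi\Big(\frac{\bar aP(t)}c\Big)H\Big(\frac ac,\frac{t+\tau}c,\frac c\Omega\Big),
\]
where
\[
H(x,v,y)=\frac{W(vy)}{\N(1+v^2y^2)}\,\Phi\Big(x,\frac y{\sqrt{1+v^2y^2}}\Big).
\]
The substitution $(v,y)\mapsto(vy,\,y/\sqrt{1+v^2y^2})$ is a diffeomorphism of $F_\infty\times F_\infty^\times$. It and its inverse grow polynomially, together with their derivatives. So $H$ is Schwartz and depends continuously on $W$. It does not depend on $K$ or $\beta$.

Let $\widehat H$ be the Fourier transform of $H$ in $(x,v)$, and put $g_{m,w}(y)=\N y\,\widehat H(m,w,y)$. The norms $\|g_{m,w}\|$ decay rapidly in $(m,w)$. Poisson summation in $a$ and $t$ modulo $c$ gives
\[
\Sigma(\beta,W)=\sum_{m,w\in\OO}\Sigma_{m,w},\qquad\Sigma_{m,w}=\frac1{\N\Omega}\sum_{0\ne c\in\fn}T(c)\,g_{m,w}(c/\Omega),
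\]
\[
T(c)=\frac1{\N c}\sum_{\substack{a,t\bmod c\\(a,c)=1}}\psi\Big(\frac{\bar aP(t)+ma+w(t+\tau)}c\Big).
\]

Fix $m$ and $w$, and put $\Delta=w^2-4m$. Let $\psi_\fp$ be the component at $\fp$ of the character $\psi$ of $F/\OO=\bigoplus F_\fp/\OO_\fp$. By the Chinese remainder theorem, $|T(c)|=\prod_{\fp^k\|c}T_\fp(c)$, where
\[
T_\fp(c)=\frac1{\N\fp^k}\Big|\sum_{\substack{a,t\bmod\fp^k\\ \fp\nmid a}}\psi_\fp\Big(\frac{\bar aP(t)+ma+wt}c\Big)\Big| .
\]
The following is a form of Sali\'e's evaluation [Sa].

\begin{lemma}\label{salie}
We have $T_\fp(c)^2\le\N\fp^k\,\N(2\OO+\fp^k)$. If $\fp\nmid2\Delta$, then
\[
T_\fp(c)=\Big|\sum_{x^2\equiv-\Delta\Omega^2\ (\mathrm{mod}\ \fp^k)}\psi_\fp(x/c)\Big| .
\]
\end{lemma}

\begin{proof}
The first claim is the usual bound for the Gauss sum over $t$, obtained by squaring it. For the second, put $\Psi(x)=\psi_\fp(x/c)$ and $A=-\Delta\Omega^2/4$. Completing the square in $t$ turns the phase, up to a constant, into $\bar a(t^2+\Omega^2)-a\Delta/4$. Rescaling $a$ turns this into $a+\bar a(A-\Delta t^2/4)$. Replacing $\Delta t^2/4$ by $t^2$ changes the Gauss sum only by the sign $(\Delta/\fp)^k$. After the shift $t\mapsto t-a$ we are left with
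\[
T_\fp(c)=\frac1{\N\fp^k}\Big|\sum_{\fp\nmid u}\sum_t\Psi\big(u(A-t^2)+2t\big)\Big| .
\]
For $\fp\mid u$ the inner sum vanishes, as one sees by shifting $t$ by elements of $\fp^{k-1}$. We may therefore sum over all $u$ modulo $\fp^k$, which forces $t^2\equiv A$. Put $x=2t$.
\end{proof}

We now come to Hooley's saving. Its statement does not involve $K$. For $\Delta\ne0$, let $\mathcal P$ be the set of primes $\fp\nmid2\Delta$ modulo which $\Delta$ is not a square. Given $z=(z_\fp)\in\prod_{\fp\in\mathcal P}\OO_\fp^\times$, put
\[
B_z(b)=\prod_{\fp\mid b}\big|2\,\re\psi_\fp(z_\fp/b)\big|
\]
if every prime factor of $b$ lies in $\mathcal P$, and $B_z(b)=0$ otherwise.

\begin{lemma}\label{hooley}
Let $\Delta\neq0$ and $\|g\|<\infty$. There is an admissible function $U$ of size $O(\N\Delta\,\|g\|)$ such that, for all $z$ and all $Y\in F_\infty^\times$,
\[
\frac1{\N Y}\sum_{b\ne0}B_z(b)\,|g(b/Y)|\le U(\N Y).
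\]
\end{lemma}

\begin{proof}
Let $U(y)$ be the supremum of the left side over all $z$ and all $Y$ of norm $y$. If $\Delta$ is a square, then $B_z$ is the indicator function of the units and Lemma \ref{pnt} applies with $\kappa=0$. Otherwise let $\omega$ be the character of $E=F(\sqrt\Delta)$. Then
\[
B_z(b)\le\sigma(b):=\prod_{\fp\mid b}(1-\omega(\fp)),\qquad\sum_\fb\frac{\sigma(\fb)}{\N\fb^s}=\frac{\zeta_F(s)}{L(s,\omega)}=\frac{\zeta_F(s)^2}{\zeta_E(s)} .
\]
Regulators are bounded below in fixed degree, so the class number formula gives $\kappa_E\gg d_E^{-1/2}$. For $x\ge3$ and $\epsilon=1/\log x$, the inequalities \eqref{cheb} and \eqref{hecke} now give
\[
\sum_{\N\fb\le x}\sigma(\fb)\ll\epsilon x\,\frac{\zeta_F(1+\epsilon)^2}{\zeta_E(1+\epsilon)}\ll d_E\,x\ll\N\Delta\,x .
\]
By Lemma \ref{pnt}(a), $U(y)\ll\N\Delta\,\|g\|\min(1,y)$.

To see that $U(y)\to0$, fix a product $\fq$ of distinct primes of $\mathcal P$. Write $b=eb'$, where $e$ runs over chosen generators of the ideals dividing $\fq^\infty$ and $(b',\fq)=1$. Then
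\[
B_z(b)\le Q_e(b')\sigma(b'),\qquad Q_e(b')=\prod_{\fp\mid e}\big|2\,\re\psi_\fp\big(z_\fp/(eb')\big)\big| .
\]
The function $Q_e$ is periodic modulo $e$, and for each $e$ it has only finitely many possibilities as $z$ varies. Its factor at $\fp^k\|e$ has mean square
\[
2+\frac{2\mu(\fp^k)}{|(\OO/\fp^k)^\times|}\le2
\]
on $(\OO/\fp^k)^\times$. So the mean of $Q_e$ is at most $\prod_{\fp\mid e}\sqrt2$.

Apply Lemma \ref{pnt}(b) to the sum over $b'$, with modulus $e\fq$ and with $Y/e$ in place of $Y$. The relevant series are $L^{(\fq)}(s,\nu)/L^{(\fq)}(s,\nu\omega)$, and
\[
\frac\kappa{\kappa_F}=\frac1{L(1,\omega)}\prod_{\fp\mid\fq}\frac{\N\fp-1}{\N\fp+1}.
\]
By part (a) the contribution of $e$ is always $O_{\Delta,g}(\sigma(e)/\N e)$, so we may pass to the limit term by term. This gives
\begin{align*}
\limsup_{y\to\infty}U(y)&\le\frac{\int|g|}{L(1,\omega)}\prod_{\fp\mid\fq}\frac{\N\fp-1}{\N\fp+1}\Big(1+\frac{\sqrt2}{\N\fp-1}\Big)\\
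&=\frac{\int|g|}{L(1,\omega)}\prod_{\fp\mid\fq}\Big(1-\frac{2-\sqrt2}{\N\fp+1}\Big).
\end{align*}
Since $\sum_{\fp\in\mathcal P}1/\N\fp$ diverges, the last product can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $g=g_{m,w}$. Put $q=2\beta\Delta$ if $\Delta\ne0$, and $q=2\beta$ if $\Delta=0$. We claim that
\begin{equation}\label{claim}
\Sigma_{m,w}\ll\sum_{\fe\mid q^\infty}\N\fe^{-1/3}\sum_\fa\frac{r(\fa)}{\N\fa}\,U\Big(\frac{\N\Omega}{\N(\fe\fa)}\Big),
\end{equation}
where $U\ge0$ is admissible of size $O((1+\N\Delta)\|g\|)$ and is independent of $K$ and $\beta$. Below, $e$ and $a$ run over chosen generators of the ideals $\fe\mid q^\infty$ and of the ideals $\fa$ prime to $q$.

\emph{Suppose $\Delta\ne0$.} Write $c=eab$, where the prime factors of $a$ split or ramify in $K$, and those of $b$ are inert and prime to $q$. Consider the congruence in Lemma \ref{salie} at a prime $\fp\nmid q$.
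\begin{itemize}
\item If $\fp$ splits, there are at most two roots. If $\fp$ ramifies, then $\fp\,\|\,\Omega^2$ and there is at most one. In both cases $T_\fp(c)\le r(\fp^k)$.
\item If $\fp$ is inert, then $-\Omega^2$ is a nonsquare unit. There are no roots unless $\fp\in\mathcal P$, in which case they are the reductions of $\pm\sqrt{-\Delta\Omega^2}\in\OO_\fp^\times$.
\end{itemize}
Using the first part of Lemma \ref{salie} at the primes dividing $q$, we obtain
\[
|T(c)|\ll\N e^{1/2}\,r(a)\,B_z(b).
\]
Here $z_\fp=\sqrt{-\Delta\Omega^2}/(ea)$ at the inert primes of $\mathcal P$ not dividing $q$, and $z_\fp=1$ at the other primes of $\mathcal P$. Summing over $b$ by Lemma \ref{hooley}, with $Y=\Omega/(ea)$, gives \eqref{claim}.

\emph{Suppose $\Delta=0$.} Then $w/2\in\OO$, and the numerator in the definition of $T(c)$ is congruent to $\bar aP(t+aw/2)$. Shifting $t$ and evaluating the Ramanujan sum gives $T=\rho*\mu$, where $\rho(\fa)$ is the number of roots of $P$ modulo $\fa$. Thus
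\[
\Sigma_{m,w}=\frac1{\N\Omega}\sum_{e,a}\rho(e)\rho(a)\sum_{\substack{b\ne0\\ eab\in\fn}}\mu(b)\,g(eab/\Omega).
\]
Counting roots as above shows that $\rho(a)\le r(a)$. A root of $P$ modulo $\fp^k$ differs from one of the two zeros of $P$ by an element of valuation at least $k/2$. So $\rho(\fp^k)\le2\N\fp^{k/2}$, and $\rho(e)\ll\N e^{2/3}$.

The condition on $b$ is divisibility by $\fn'=\fn/(\fn,ea)$, which is one of finitely many ideals. The series
\[
\sum_{\fn'\mid\fb}\frac{\mu(\fb)\nu(\fb)}{\N\fb^s}=\frac{\mu(\fn')\nu(\fn')}{(\N\fn')^s\,L^{(\fn')}(s,\nu)}
\]
have no poles in $\re s\ge1$. So Lemma \ref{pnt} applies to the sum over $b$ with $\fm=\OO$ and $\kappa=0$, and gives \eqref{claim}.

Finally, recall that $\N\Omega=2^{-d}\N\beta\,X$. By Lemma \ref{Rlemma}, the inner sum in \eqref{claim} is $O(\N\beta(1+\N\Delta)\|g\|R)$, and it is $o(R)$ when $\beta,W,m,w,\fe$ are fixed. Since $\sum_{\fe\mid q^\infty}\N\fe^{-1/3}\ll\N q$, we get
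\[
\Sigma_{m,w}\ll\N\beta^2(1+\N\Delta)^2\,\|g_{m,w}\|\,R,
\]
and $\Sigma_{m,w}=o(R)$ by dominated convergence. The series $\sum_{m,w}(1+\N\Delta)^2\|g_{m,w}\|$ converges and is a continuous seminorm of $W$. Summing over $m$ and $w$, again with dominated convergence, proves both assertions.
\end{proof}

\noindent\emph{Remark.} If $\fd$ and $\fn$ have a common factor, the root number may vary with $\chi$. Theorem \ref{main} still holds provided all the root numbers are $-1$. Let $\pi$ be the representation generated by $f$, and let $\fp=\mathfrak P^2$ divide $\fn$. The Euler factor of $L(s,f\otimes\theta_\chi)$ at $\fp$ is $L(s,\pi_\fp)L(s,\pi_\fp\otimes\eta_\fp)$ with $\N\fp^{-s}$ multiplied by $\chi(\mathfrak P)$, and one of the two factors equals $1$. If the second does not, take its coefficients as the $\lambda(\fp^j)$ in \eqref{RS}. In $\tilde f$, replace the local newvector by $\eta_\fp\circ\det$ times that of $\pi_\fp\otimes\eta_\fp$. Then \eqref{coef} still holds when $n$ is a norm from $K$, which is all we use. The factor of $Z$ at $\fp$ is multiplied by $\sum_j\lambda(\fp^{2j})\N\fp^{-js}$, whose value at $s=1$ is at least $(1+1/\N\fp)^{-1}$. So the product in Theorem \ref{asymp} remains at least $1$. After adjusting the conductor in $G$, only finitely many triples $(\tilde f,G,Z)$ occur, and the proof is unchanged.

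\section*{References}

\begin{list}{}{\setlength{\leftmargin}{3.2em}\setlength{\labelwidth}{2.8em}\setlength{\itemsep}{1pt}}
\item[{[BM]}] E. Baruch and Z. Mao, \emph{Central value of automorphic L-functions}, Geom. Funct. Anal. 17 (2007)
\item[{[Bl]}] V. Blomer, \emph{Sums of Hecke eigenvalues over values of quadratic polynomials}, Int. Math. Res. Not. (2008), arXiv:0803.4301
\item[{[BH]}] V. Blomer and G. Harcos, \emph{Twisted L-functions over number fields and Hilbert's eleventh problem}, Geom. Funct. Anal. 20 (2010)
\item[{[HT]}] R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Math. 90
\item[{[Ha]}] D. Hansen, \emph{Mordell-Weil growth for GL2-type abelian varieties over Hilbert class fields of CM fields}, arXiv:1005.4700
\item[{[Ho]}] C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika 11 (1964)
\item[{[Ja]}] H. Jacquet, \emph{Automorphic forms on $\mathrm{GL}(2)$, Part II}, Lecture Notes in Math. 278
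\item[{[KS1]}] E. Kowalski and K. Soundararajan, \emph{Equidistribution from the Chinese Remainder Theorem}, arXiv:2003.12965
\item[{[KS2]}] E. Kowalski and K. Soundararajan, \emph{Exponential sums, twisted multiplicativity and moments}, arXiv:2107.06527
\item[{[La]}] S. Lang, \emph{Algebraic Number Theory}, 2nd ed., Graduate Texts in Math. 110
\item[{[Li]}] B. Liu, \emph{Zero-free half-planes for Hecke L-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835
\item[{[Sa]}] H. Sali\'e, \emph{\"Uber die Kloostermanschen Summen $S(u,v;q)$}, Math. Z. 34 (1932)
\item[{[Sh]}] G. Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. 45 (1978)
\item[{[Te1]}] N. Templier, \emph{A non-split sum of coefficients of modular forms}, arXiv:0902.2496
\item[{[Te2]}] N. Templier, \emph{Minoration du rang des courbes elliptiques sur les corps de classes de Hilbert}, arXiv:0811.2260
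\item[{[TT]}] N. Templier and J. Tsimerman, \emph{Non-split sums of coefficients of $GL(2)$-automorphic forms}, arXiv:1106.1139
\item[{[VO]}] J. Van Order, \emph{Rankin-Selberg L-functions in cyclotomic towers, III}, arXiv:1410.4915
\end{list}

\end{document}
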